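# Kleene algebra with observations is complete exactly for distributive lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene algebra with observations (KAO) and its concurrent extension (CKAO) are known to be complete and decidable when the observations form a finite free Boolean algebra. We determine what happens for every lattice of observations. If the lattice is distributive, both calculi are complete, even for finite models. For finite distributive lattices and for Boolean formulas, KAO is PSPACE-complete and CKAO is EXPSPACE-complete. If the lattice is not distributive, both calculi are undecidable and incomplete, and no recursively enumerable proof system is sound and complete. The key step is that the single hypothesis $a\le b+c$ already has these effects on Kleene algebra. We also extend the criterion to general theories of observations.

## 1. Introduction

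Let $L$ be a lattice with least element $\bot$, and let $\Sigma$ be a nonempty set of actions. The theory $\mathsf{KAO}(L)$ is Kleene algebra (KA) over the alphabet $L\uplus\Sigma$ with the hypotheses

$$\bot=0,\qquad p\vee q=p+q,\qquad p\le p\cdot p\qquad(p,q\in L).\tag{1}$$

Given the second family, the third is equivalent to the contraction law $p\wedge q\le p\cdot q$ [1]. The theory $\mathsf{CKAO}(L)$ adds the same hypotheses to concurrent Kleene algebra (CKA). An inequation is *valid* if it holds in the standard closed-language semantics, recalled in Section 2. A theory is *complete* if every valid inequation is derivable.

### Previous results

Let $B_\Omega$ be the free Boolean algebra on a finite set $\Omega$. Kappé, Brunet, Rot, Silva, Wagemaker and Zanasi [1] proved that $\mathsf{KAO}(B_\Omega)$ is complete and decidable. Kappé, Brunet, Silva, Wagemaker and Zanasi [2] extended this to $\mathsf{CKAO}(B_\Omega)$. Related calculi over particular distributive lattices are proved complete in [3, 4]. The frameworks of Pous, Rot and Wagemaker [4], Chung and Kappé [5], and Mulder, Pous and Wagemaker [6] give general sufficient conditions for completeness.

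Without observations, CKA is EXPSPACE-complete [8], and KA has the finite model property [12]. Doumane, Kuperberg, Pous and Pradic [7] proved undecidability for systems of hypotheses of the form $a\le\sum_i b_i$, and decidability for $1=\sum_i b_i$. For commutativity hypotheses, Xu, Zhou, Kincaid and Walker [9] recently found the exact boundary of decidability.

### New results

Call a theory **strongly incomplete** if one can compute from a Turing machine $N$ two inequations $E_N$ and $E'_N$, over a fixed finite set of letters, such that:

- $E_N$ is always valid, and it is derivable if and only if $N$ halts;
- $E'_N$ is valid if and only if $N$ does not halt.

Such a theory is incomplete, its derivability problem is $\Sigma^0_1$-hard, and its validity problem is $\Pi^0_1$-hard. In particular, no recursively enumerable (r.e.) proof system is sound and complete for its semantics.

**Theorem A.** *Let $L$ be any lattice with a least element, and let $\mathsf T$ be $\mathsf{KAO}$ or $\mathsf{CKAO}$.*

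1. *If $L$ is distributive, an inequation is derivable in $\mathsf T(L)$ iff it is valid iff it holds in all finite models.*
2. *If $L$ is finite and distributive, derivability is PSPACE-complete for $\mathsf{KAO}(L)$ and EXPSPACE-complete for $\mathsf{CKAO}(L)$, with the actions part of the input. The same holds for $B_\Omega$ when $\Omega$ is part of the input and observations are written as Boolean formulas.*
3. *If $L$ is not distributive, $\mathsf T(L)$ is strongly incomplete and lacks the finite model property.*

Thus completeness is equivalent to distributivity, and for finite $L$ so is decidability. Part 3 rests on the following sharpening of [7] to one fixed hypothesis.

**Theorem B.** *KA over $\{a,b,c\}$ with the single hypothesis $a\le b+c$ is strongly incomplete, already for inequations of the form $a^*\le f$.*

The criterion is not tied to the axioms (1). Let $H$ be any set of KA hypotheses over an alphabet $O$ disjoint from $\Sigma$. Let $Q_H$ be the lattice of $H$-closed subsets of $O^*$, and let $K_H\subseteq Q_H$ consist of the closures of regular languages.

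**Theorem C.**

1. *Suppose $H$ is r.e. and its right-hand sides contain no star. If $Q_H$ is not distributive, then KA with $H$ is strongly incomplete over $O\uplus\Sigma$.*
2. *Suppose KA with $H$ is complete over $O$, and $K_H$ is closed under intersection (as it is when closure preserves regularity). If $K_H$ is distributive, then KA with $H$ is complete over $O\uplus\Sigma$. Otherwise, provided $H$ is r.e., it is strongly incomplete over $O\uplus\Sigma$.*

Language completeness in Theorem A(1) is a short deduction from [1, 2], and the PSPACE bound is routine. The main contributions, which to my knowledge are new, are the converse A(3), Theorems B and C, and the finite model property and EXPSPACE upper bound for CKAO. The last two strengthen [2] even for Boolean observations.

## 2. Preliminaries

We use Kozen's axioms for KA, which derive every true inclusion between regular languages [10]. CKA adds an associative, commutative operation $\parallel$ with unit $1$ and annihilator $0$. It distributes over $+$ and satisfies the exchange law

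$$(e\parallel f)(g\parallel h)\le (eg)\parallel(fh).$$

As in [2], there is no parallel star. A term $e$ denotes a set $[e]$ of words or, in the concurrent case, of series-parallel pomsets.

Hypotheses are inequations in which letters are constants; an equation stands for two inequations. A *model* is an algebra with an interpretation of the letters satisfying the hypotheses. Derivability coincides with truth in all models.

A set $F$ of words or pomsets is *closed* if, for every hypothesis $g\le g'$ and every one-hole context $C$,

$$\{C[U]:U\in[g']\}\subseteq F\quad\Longrightarrow\quad \{C[U]:U\in[g]\}\subseteq F.$$

In the concurrent case, all instances of the exchange law count as hypotheses here. Write $\operatorname{cl}S$ for the least closed superset of $S$. The inequation $e\le f$ is *valid* if $[e]\subseteq\operatorname{cl}[f]$.

Besides Kozen's theorem, we use the following results.

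- **Boolean completeness** [1, 2, 4]. Both $\mathsf{KAO}(B_\Omega)$ and $\mathsf{CKAO}(B_\Omega)$ are complete. (The semantics in [1] keeps only the words over actions and atoms. By Lemmas 3 and 7 this is equivalent.)
- **Gischer's theorem** [11]. If series-parallel pomsets $U,V$ have the same labelled events and the order of $U$ contains that of $V$, then CKA derives $U\le V$.
- **Lattice theory.** A non-distributive lattice has a sublattice isomorphic to the diamond $M_3$ or the pentagon $N_5$. A finitely generated distributive lattice is finite. Each of its elements is a join of join-irreducibles, and each join-irreducible $j$ is join-prime: $j\le p\vee q$ implies $j\le p$ or $j\le q$.

A model is *continuous* if it is a complete lattice and its products preserve all joins in each argument. Every finite model is continuous. Part (a) of the next lemma is known [6, 7]; its proof also gives part (b).

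**Lemma 1.** *(a) An inequation is valid iff it holds in all continuous models. Hence derivable inequations are valid, and valid inequations hold in all finite models.*

*(b) Suppose $\operatorname{cl}[f]$ is a union of classes of a finite-index congruence on words or pomsets. If $e\le f$ is invalid, it fails in a finite model.*

*Proof.* In a continuous model with interpretation $h$, induction on terms gives $h(g)=\bigvee_{U\in[g]}h(U)$. So $\{U:h(U)\le h(f)\}$ is closed and contains $[f]$. Thus valid inequations hold in the model.

Conversely, put $F=\operatorname{cl}[f]$. Write $S\preceq S'$ if $C[S']\subseteq F$ implies $C[S]\subseteq F$ for every context $C$. This preorder is compatible with arbitrary unions and with the products. The quotient of the powerset algebra by the associated equivalence is therefore continuous, with order induced by $\preceq$. It satisfies the hypotheses, and the exchange law where relevant, because $F$ is closed. If it satisfies $e\le f$, the trivial context gives $[e]\subseteq F$.

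Under the assumption of (b), the class of $S$ depends only on which congruence classes $S$ meets. The quotient is then finite. ∎

A *join map* is a map between lattices that preserves $\bot$ and $\vee$. Let $A$ be a finite sublattice of $L$, whose bounds may differ from those of $L$. Define $r_A(p)$ to be the least element of $A$ above $p$, or $\top_A$ if there is none. Then

$$r_A(p)\le d\iff p\le d\qquad(d\in A,\ d\ne\top_A).\tag{2}$$

So $r_A:L\to A$ is a join map fixing $A$ pointwise.

**Lemma 2.** *(a) Renaming observations along a join map $L\to L'$ preserves derivability, validity, and truth in all finite models.*

*(b) If $L$ is distributive and $S\subseteq L$ is finite, there are a finite $\Omega$ and join maps $\varphi:L\to B_\Omega$ and $\psi:B_\Omega\to L$ such that $\psi\varphi$ fixes $S$ pointwise.*

*Proof.* (a) By the form of (1), a model of $\mathsf T(L')$ becomes a model of $\mathsf T(L)$ along the join map. For validity, apply Lemma 1(a).

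(b) Let $D$ be the sublattice generated by $S\cup\{\bot\}$. Choose $\Omega$ large enough to assign distinct atoms $\alpha_j$ to the join-irreducibles $j$ of $D$. Put

$$\varphi(p)=\bigvee\{\alpha_j:j\le r_D(p)\},\qquad \psi(\beta)=\bigvee\{j:\alpha_j\le\beta\}.$$

These are join maps because the $j$ and the $\alpha_j$ are join-prime. Moreover $\psi\varphi=r_D$. ∎

**Lemma 3.** *An inequation without $\parallel$ is valid in $\mathsf{KAO}(L)$ iff it is valid in $\mathsf{CKAO}(L)$.*

*Proof.* The forward implication follows from Lemma 1(a) by forgetting $\parallel$.

For the converse, let $F$ be a closed word language, and let $\widehat F$ consist of the pomsets all of whose linearisations lie in $F$. The linearisations of $C[p]$ are the words $upv$ with $u\square v$ a linearisation of $C$. For each of these, $uppv$ is a linearisation of $C[pp]$. Hence $\widehat F$ is closed under (1). It is closed under exchange because adding order only removes linearisations. The words in $\widehat F$ are exactly those of $F$, so if $F$ contains $[f]$ but not $[e]$, the same is true of $\widehat F$. ∎

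## 3. The hypothesis $a\le b+c$

A *machine* has finitely many counters, initially zero, and a finite control graph with an initial state. Each edge increments a counter, decrements a positive counter, or tests that a counter is zero. There are two halting states, *accept* and *reject*, with no outgoing edges. In every non-halting configuration exactly one edge is enabled. Any program without input can be effectively converted into a machine with the same outcome: acceptance, rejection or divergence [16].

A computable family of inequations $I_M$, indexed by machines, is a *simulation* in a theory if:

- **(S1)** $I_M$ is valid iff $M$ does not reject;
- **(S2)** if $M$ accepts, then $I_M$ is derivable.

**Lemma 4.** *KA with $a\le b+c$ has a simulation of the form $a^*\le f_M$.*

The idea is that the hypothesis reduces a goal $uav\le f$ to the two goals $ubv\le f$ and $ucv\le f$. By choosing which words containing $c$ belong to $[f]$, we dictate which $a$ must be changed to $b$ next. The word then serves as a write-once tape.

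*Proof.* Number the edges of $M$ as $1,\dots,k-1$.

**Tapes.** A *record* of edge $j$ is a word in $\{a,b\}^k$ whose first $k-1$ positions contain exactly one $b$, at position $j$. It is *cancelled* if its last letter is $b$. A *tape* is a sequence of records followed by a word in $a^*$, called the *free part*. This decomposition is unique. We read a tape as follows.

- Its state is the target of the last recorded edge, or the initial state if there are no records.
- The value of counter $i$ is the number of uncancelled records of increments of $i$.
- It is *pending* if the number of cancelled records and the number of decrement records have different parities.

A tape has at most one *move*, given by these rules.

1. If it is not pending, its state is not halting, and its free part has length at least $k$, turn the first $k$ free letters into the uncancelled record of the enabled edge.
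2. If it is pending, its last record decrements counter $i$, and counter $i$ is positive, cancel the leftmost uncancelled record of an increment of $i$.

Every move has the form $uav\to ubv$. Define

$$G=\{ucv: uav\to ubv\text{ is a move}\}.$$

Let $W$ be the set of non-pending tapes that either have state *accept*, or have a non-halting state and a free part shorter than $k$. Tapes in $W$ have no move.

Both $G$ and $W$ are effectively regular. An automaton reads blocks of length $k$, treating the single $c$ as a marked $a$. It stores the last record, the two parities, the length of the free part up to $k$, and, for each counter, whether an uncancelled increment has appeared. For the marked letter it stores the offset within its block. It also stores whether that block is the first free block or the first uncancelled increment of a particular counter. This finite information decides membership.

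Choose $f_M$ with $[f_M]=G\cup W$.

**Proof of (S1).** We claim that

$$\operatorname{cl}[f_M]=G\cup\{w\in\{a,b\}^*: w\to^*w'\text{ for some }w'\in W\}.\tag{3}$$

The inclusion $\supseteq$ follows by induction on the number of moves. For $\subseteq$, we check that the right side is closed. Suppose it contains $ubv$ and $ucv$. Then $ucv\in G$, so $uav\to ubv$ is a move. The word $ubv$ contains no $c$, so it reaches $W$. Hence so does $uav$.

Starting from $a^n$, the moves simulate $M$, using two moves for a decrement and one for any other edge. After $t$ simulated steps, the tape is non-pending, has $t$ records, and represents the configuration of $M$ at time $t$. The moves stop when $M$ halts or when $t=\lfloor n/k\rfloor$. The final tape lies in $W$ unless its state is *reject*. By (3), $a^n\in\operatorname{cl}[f_M]$ iff $M$ does not reject within $\lfloor n/k\rfloor$ steps. This proves (S1).

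**Proof of (S2).** Suppose $M$ accepts after $t$ steps. For any $n$, let $a^n=w_0\to\dots\to w_m\in W$ be the sequence of moves, and let $g_0,\dots,g_{m-1}$ be the corresponding words of $G$. The hypothesis gives $w_i\le w_{i+1}+g_i$. So we can derive

$$a^n\le w_m+g_0+\dots+g_{m-1}\le f_M.$$

For $n=kt$, the tape $w_m$ is accepting, so $[w_ma^*]\subseteq W$. Extending the free part does not alter an existing move, so $[g_ia^*]\subseteq G$. Multiplying the first inequality by $a^*$ and using Kozen's theorem, we derive $a^{kt}a^*\le f_M$. Finally, KA derives $a^*=\sum_{n<kt}a^n+a^{kt}a^*$. ∎

The next lemma is the usual diagonal argument; compare [7, 13, 14].

**Lemma 5.** *Let $(I_M)$ be a simulation over a fixed finite set of letters. Suppose some r.e. set $\mathcal R$ of machines contains every $M$ for which $I_M$ is derivable, and contains no rejecting machine. Then the theory is strongly incomplete. Such an $\mathcal R$ exists whenever the hypotheses are r.e.*

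*Proof.* By the recursion theorem, we can compute from $N$ a machine $M_N$ that alternates between running $N$ and enumerating $\mathcal R$. It accepts if it first sees $N$ halt. It rejects if it first sees $M_N$ itself appear in $\mathcal R$.

Since $\mathcal R$ contains no rejecting machine, $M_N$ never rejects. So $E_N=I_{M_N}$ is valid. If $N$ halts, then $M_N$ halts and hence accepts, so $E_N$ is derivable. If $E_N$ is derivable, then $M_N\in\mathcal R$, so $M_N$ halts and hence accepts, which means that $N$ halts.

For $E'_N$, take $I_M$ where $M$ runs $N$ and rejects if $N$ halts.

If the hypotheses are r.e., then $\mathcal R=\{M:I_M\text{ is derivable}\}$ has the required properties, by soundness and (S1). ∎

Lemmas 4 and 5 prove **Theorem B**.

## 4. Non-distributive observations

We now encode $a\le b+c$ inside any failure of distributivity, using two observations for each letter. The construction is motivated by tensor products of semilattices, as studied by Grätzer and Wehrung [15].

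Name the elements of $M_3$ and $N_5$ as $\bot,x,y,z,\top$, with $y<x$ in $N_5$. In both lattices $x\le y\vee z$, and $x$ is the only element below $x$ that is not below $y$.

**Proposition 6.** *Let $H$ be a set of KA hypotheses over $O$, and let $s\in\Sigma$. Suppose $Q_H$ has a sublattice $A$ isomorphic to $M_3$ or $N_5$. Suppose also that there are a word $X\in x\setminus y$ and terms $Y,Z$ over $O$ such that $[Y]\subseteq y$, $[Z]\subseteq z$, and $X\le Y+Z$ is derivable. Define the substitution*

$$\theta(a)=XsXs,\qquad \theta(b)=YsYs+ZsZs,\qquad \theta(c)=YsZs+ZsYs.$$

*Then the inequations $I_M:\ \theta(a^*)X\le\theta(f_M)X$ form a simulation in KA with $H$.*

*Proof.* Expanding $(Y+Z)s(Y+Z)s$ derives $\theta(a)\le\theta(b)+\theta(c)$. So $\theta$ turns any model of $H$ into a model of $a\le b+c$. By Lemmas 1 and 4, this gives (S2), and it gives validity of $I_M$ when $M$ does not reject. It remains to refute $I_M$ when $M$ rejects.

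**A decoding map.** Put $\Delta=\{a,b,c\}$. Let $P$ be the lattice of all subsets of $\Delta$ except $\{b,c\}$, ordered by inclusion. In $P$ we have $\{b\}\vee\{c\}=\Delta$.

Define a symmetric map $\mu:A\times A\to P$ by $\mu(\bot,d)=\mu(d,\bot)=\emptyset$ and the following tables, in which a letter denotes its singleton.

$$
\begin{array}{c|cccc}
M_3&x&y&z&\top\\\hline
x&a&\Delta&\Delta&\Delta\\
y&\Delta&b&c&\Delta\\
z&\Delta&c&b&\Delta\\
\top&\Delta&\Delta&\Delta&\Delta
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
N_5&x&y&z&\top\\\hline
x&a&\emptyset&\Delta&\Delta\\
y&\emptyset&\emptyset&c&c\\
z&\Delta&c&b&\Delta\\
\top&\Delta&c&\Delta&\Delta
\end{array}
$$

Each row $g$ is a join map. For $M_3$, this says that any two of $g(x),g(y),g(z)$ have join $g(\top)$. For $N_5$, it says that $g(y)\le g(x)\le g(\top)=g(y)\vee g(z)$. Both conditions can be read off the tables. By symmetry, $\mu$ is a join map in each argument.

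For $w\in O^*$, put $r(w)=r_A(\operatorname{cl}\{w\})$. By (2), the set

$$\{w\in O^*:r(w)\le d\}\tag{4}$$

equals $d$ if $d\ne\top$, and equals $O^*$ if $d=\top$. So it is always closed. Also $r(X)=x$, while $r\le y$ on $[Y]$ and $r\le z$ on $[Z]$.

**A separating language.** Let $F\subseteq\Delta^*$ be the closure of $[f_M]$ under $a\le b+c$. Call a word *formatted* if it has the form

$$w_1sw_2s\cdots w_{2n}s\,w\qquad(n\ge0;\ w_i,w\in O^*).$$

Its *decoding* is the product of sets

$$\Pi=\mu(r(w_1),r(w_2))\cdots\mu(r(w_{2n-1}),r(w_{2n}))\subseteq\Delta^n.$$

Let $\widehat F$ consist of all unformatted words, together with the formatted words for which $r(w)=\bot$ or $\Pi\subseteq F$.

We show that $\widehat F$ is $H$-closed. Filling a fixed context with different words of $O^*$ changes only one maximal $O$-segment, and does not affect whether the word is formatted. So fix all but one segment of a formatted word. It suffices to show that the contents of the remaining segment that put the word in $\widehat F$ form a set of the form (4).

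If the remaining segment is the last one, this holds with $d=\bot$ or $d=\top$. If it is some $w_i$ and $r(w)=\bot$, it holds with $d=\top$. Otherwise the condition on $w_i$ reads

$$\mu(r(w_i),d')\subseteq S,\qquad S=\{\ell\in\Delta:\Pi_1\ell\,\Pi_2\subseteq F\},$$

where $d'\in A$ and the sets $\Pi_1,\Pi_2$ are fixed. Since $F$ is closed, $b,c\in S$ implies $a\in S$. Thus $S\in P$. Since $\mu(-,d')$ is a join map, the elements that it sends below $S$ are exactly those below some $d\in A$. This gives the form (4).

Every word of $[\theta(f_M)X]$ lies in $[\theta(v)X]$ for some $v\in[f_M]$, and is formatted. In both tables,

$$\mu(x,x)=\{a\},\qquad \mu(y,y),\,\mu(z,z)\subseteq\{b\},\qquad \mu(y,z)=\{c\}.$$

By monotonicity, the decoding of the word is contained in $\{v\}\subseteq F$. Hence $[\theta(f_M)X]\subseteq\widehat F$.

If $M$ rejects, choose $a^n\notin F$. The word $(XsXs)^nX$ has decoding $\{a^n\}$, and $r(X)\ne\bot$. It therefore lies outside $\widehat F$, and $I_M$ is invalid. ∎

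**Proof of Theorem A(3).** Let $A\subseteq L$ be a copy of $M_3$ or $N_5$. Take $O=L$ and let $H$ be (1). Checking the three families of hypotheses gives

$$\operatorname{cl}\{p\}=\{q\in L:q\le p\}\ \cup\ L^*\bot L^*.$$

Thus $p\mapsto\operatorname{cl}\{p\}$ is injective and preserves meets. It preserves joins because $p\vee q=p+q$. So it embeds $A$ as a sublattice of $Q_H$.

Apply Proposition 6 with $X,Y,Z$ the letters $x,y,z$. This gives a simulation $(I_M)$ in $\mathsf{KAO}(L)$, and by Lemma 3 in $\mathsf{CKAO}(L)$. Taking $L=A$ shows that the same inequations form a simulation in $\mathsf T(A)$.

Let $\mathcal R$ be the set of machines $M$ such that $\mathsf T(A)$ derives $I_M$. This set is r.e. because $A$ is finite, and it contains no rejecting machine. By Lemma 2(a), applied to $r_A$, it contains every $M$ such that $\mathsf T(L)$ derives $I_M$. Lemma 5 now gives strong incompleteness.

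A valid underivable inequation holds in all finite models by Lemma 1. So the finite model property fails. ∎

## 5. Finite models and complexity

We first work in $\mathsf{CKAO}(B_\Omega)$. The plan is to recognise $\operatorname{cl}[f]$ by a finite algebra of relations on the markings of a Petri net. The use of nets for CKA is due to Brunet, Pous and Struth [8].

### 5.1 The closure

A pomset is *atomic* if its labels are actions or atoms of $B_\Omega$. An *instance* of a pomset is obtained by replacing each occurrence of an observation $p$ by an atom below $p$.

Let $U$ be atomic. A labelled poset $V$ *matches* $U$ if there is a monotone surjection $h:V\to U$ such that:

- action events are sent injectively to events with the same label;
- an event labelled by an observation $p$ is sent to an event labelled by an atom below $p$.

**Lemma 7.** *A pomset belongs to $\operatorname{cl}[f]$ iff each of its instances is matched by a member of $[f]$.*

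*Proof.* Let $F$ be the set of pomsets with the stated property. It contains $[f]$. It is closed under the first two families of (1), because $C[\bot]$ has no instances and the instances of $C[p\vee q]$ are those of $C[p]$ together with those of $C[q]$. It is closed under $p\le pp$, because a matching of $C'[\alpha\alpha]$ can be composed with the collapse $C'[\alpha\alpha]\to C'[\alpha]$. It is closed under exchange, because adding order to the target preserves a matching. Hence $\operatorname{cl}[f]\subseteq F$.

Conversely, let $h:V\to U$ be a matching with $V\in[f]$. Replace each event $u$ of $U$ by a chain listing $h^{-1}(u)$ in an order compatible with $V$. The result $U'$ is series-parallel, has the labelled events of $V$, and has at least the order of $V$. Gischer's theorem derives $U'\le V\le f$.

The chain replacing an action is that action. The chain $p_1\cdots p_k$ replacing an atom $\alpha$ satisfies $\alpha\le\alpha^k\le p_1\cdots p_k$. So $U\le U'\le f$ is derivable. Every pomset is derivably equal to the sum of its instances, so soundness gives $F\subseteq\operatorname{cl}[f]$. ∎

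### 5.2 The net

Let $|g|$ be the number of nodes in the syntax tree of $g$, counting observations as leaves. Put $n=|f|$. For each subterm occurrence $g$ of $f$, create places $i_g,o_g$ and the following transitions. Only those in the first row are labelled; the others are *silent*.

| $g$ | transitions |
|---|---|
| action or observation | $i_g\to o_g$, labelled $g$ |
| $0$ | none |
| $1$ | $i_g\to o_g$ |
| $g_1+g_2$ | $i_g\to i_{g_k}$ and $o_{g_k}\to o_g$, for $k=1,2$ |
| $g_1g_2$ | $i_g\to i_{g_1}$, $\ o_{g_1}\to i_{g_2}$, $\ o_{g_2}\to o_g$ |
| $g_1^*$ | $i_g\to o_g$, $\ i_g\to i_{g_1}$, $\ o_{g_1}\to i_g$ |
| $g_1\parallel g_2$ | $i_g\to\{i_{g_1},i_{g_2}\}$, $\ \{o_{g_1},o_{g_2}\}\to o_g$ |

Give both $i_g$ and $o_g$ a weight $\omega(g)$, starting from $\omega(f)=n$. If $g=g_1\parallel g_2$, put $\omega(g_1)=|g_1|$ and $\omega(g_2)=\omega(g)-|g_1|$. In all other cases, children inherit the weight of their parent. Inductively $\omega(g)\ge|g|\ge1$, and every transition preserves total weight.

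Let $\mathcal M$ be the set of markings (multisets of places) of weight at most $n$. It is closed under firing and under taking sub-multisets. Its members have at most $n$ tokens on $2n$ places, so

$$|\mathcal M|\le\binom{3n}{n}\le 8^n.$$

If $f$ contains no $\parallel$, every place has weight $n$, and $|\mathcal M|=2n+1$.

A *run* is a firing sequence in which tokens are tracked individually. Its *causal order* on firings is generated by the relation "produces a token consumed by". The firings can be rearranged into any linear extension of this order. The *trace* of a run is its causal order restricted to labelled firings.

**Lemma 8.** *The traces of runs from $\{i_f\}$ to $\{o_f\}$ are exactly the members of $[f]$.*

*Proof.* We prove the corresponding statement for the subnet of each $g$, by induction. Call its runs from $\{i_g\}$ to $\{o_g\}$ *full*. By conservation of weight, once a run from $\{i_g\}$ puts a token on $o_g$, no other token remains in that subnet. No transition of the subnet consumes this token.

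Apart from silent connecting firings, the full runs for a compound term are therefore as follows.

- For $g_1+g_2$: a full run of one child.
- For $g_1\parallel g_2$: two causally independent full runs, one of each child.
- For $g_1g_2$: a full run of $g_1$ followed by one of $g_2$.
- For $g_1^*$: a finite sequence of full runs of $g_1$.

In the last two cases, consecutive pieces are separated by a marking with one token. Every firing consumes and produces at least one token, so all firings before that marking causally precede all firings after it. The traces thus compose as required. The base cases are immediate. ∎

### 5.3 Types

For an atomic pomset $U$, define its *type*

$$t(U)=\{(m,m')\in\mathcal M^2:\text{the trace of some run from $m$ to $m'$ matches }U\}.$$

Then $\tau=t(1)$ is reachability by silent firings. Write $;$ for relational composition, and put

$$R\otimes S=\{(m_1+m_2,\,m_1'+m_2'):(m_1,m_1')\in R,\ (m_2,m_2')\in S\}\cap\mathcal M^2.$$

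For an action $s$, let $R_s$ be the relation of firing one transition labelled $s$. For an atom $\alpha$, let $R_\alpha$ be the relation of firing one transition labelled by an observation above $\alpha$. By the definition of matching,

$$t(s)=\tau;R_s;\tau,\qquad t(\alpha)=(\tau;R_\alpha;\tau)^+.\tag{5}$$

**Lemma 9.** *For atomic pomsets $U_1,U_2$,*

$$t(U_1U_2)=t(U_1);t(U_2),\qquad t(U_1\parallel U_2)=\tau;\bigl(t(U_1)\otimes t(U_2)\bigr);\tau.$$

*Proof.* For the inclusions $\supseteq$, concatenate the two runs or place them side by side, and take the union of the matchings. Silent prefixes and suffixes create no causal relations between labelled firings.

For $\subseteq$, take a run with a matching $h$, and put $V_k=h^{-1}(U_k)$.

In the sequential case, monotonicity of $h$ shows that no member of $V_2$ precedes a member of $V_1$. Execute the causal down-closure of $V_1$ first, and then the remaining firings. The labelled firings of these two runs are $V_1$ and $V_2$, and $h$ restricts to the required matchings.

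In the parallel case, no member of $V_1$ is comparable with a member of $V_2$. Let $D_k$ be the set of firings $d$ such that $v\le d\le v'$ for some $v,v'\in V_k$. No member of $D_1$ equals or is comparable with a member of $D_2$, since that would make a member of $V_1$ comparable with one of $V_2$. Hence $D=D_1\cup D_2$ is convex in the causal order.

We may therefore execute first the firings below $D$ but outside it, then $D$, and then the rest. The first and last parts are silent. In the middle part, no token is touched by both $D_1$ and $D_2$. That part is thus two runs side by side, with untouched tokens assigned to the first. Their traces match $U_1$ and $U_2$. ∎

### 5.4 Proof of Theorem A(1) and A(2)

For any pomset $U$, let $\Theta(U)$ be the set of types of its instances. By Lemma 9, equality of $\Theta$ is a congruence, and it has finite index. By Lemmas 7 and 8,

$$U\in\operatorname{cl}[f]\iff (\{i_f\},\{o_f\})\in R\ \text{ for every }R\in\Theta(U).\tag{6}$$

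Lemma 1(b) now shows that every invalid inequation of $\mathsf{CKAO}(B_\Omega)$ fails in a finite model. The same follows for $\mathsf{KAO}(B_\Omega)$ by Lemma 3, after forgetting $\parallel$ in that model.

**Completeness for finite models.** Let $L$ be distributive, and suppose $e\le f$ holds in all finite models of $\mathsf T(L)$. Apply Lemma 2(b) to the observations occurring in $e$ and $f$. By Lemma 2(a), $\varphi(e)\le\varphi(f)$ holds in all finite models of $\mathsf T(B_\Omega)$. It is therefore valid, and derivable by Boolean completeness. Applying $\psi$ derives $e\le f$. Together with Lemma 1(a), this proves A(1).

**Upper bounds.** For a fixed finite distributive $L$, Lemma 2 with $S=L$ gives a linear-time reduction to the Boolean case. There, evaluate each subterm $g$ of $e$ by the following nondeterministic recursive procedure.

- For $0$, abort. For $1$, return $\tau$. For an action $s$, return $t(s)$.
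- For an observation $p$, guess an atom $\alpha$, check that it satisfies $p$, and return $t(\alpha)$.
- For a sum, choose a summand and evaluate it.
- For a sequential or parallel product, evaluate both factors and combine the results by Lemma 9.
- For $g_1^*$, start with $R=\tau$. Any finite number of times, evaluate $g_1$ afresh and compose $R$ with the result. Return $R$.

By induction, the possible results are exactly the types of instances of members of $[g]$. By (6), $e\le f$ is invalid iff some result for $e$ omits $(\{i_f\},\{o_f\})$.

The procedure stores $O(|e|)$ relations on $\mathcal M$. The relation $\tau$ and the operations in (5) and Lemma 9 are computable in space polynomial in $|\mathcal M|$ and the input length. Only one atom is stored at a time. Savitch's theorem gives EXPSPACE in general. It gives PSPACE for terms without $\parallel$, which by Lemma 3 covers KAO.

**Lower bounds.** Interpreting all observations as $0$ makes any KA or CKA a model of (1). The two theories are therefore conservative over KA and CKA, whose equational theories are PSPACE-hard [17] and EXPSPACE-hard [8] respectively. ∎

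## 6. General theories of observations

**Proof of Theorem C(1).** Choose a copy $A$ of $M_3$ or $N_5$ in $Q_H$, and a word $X\in x\setminus y$. Consider the words $w$ for which $w\le Y+Z$ is derivable for some finite sum $Y$ of words from $y$ and some finite sum $Z$ of words from $z$.

This set contains $y\cup z$. It is closed, because a right-hand side without star is derivably a finite sum of words. Hence it contains $\operatorname{cl}(y\cup z)=y\vee z$, and in particular $X$. Proposition 6 and Lemma 5 now apply. ∎

**Proof of Theorem C(2).** By assumption, $K_H$ is a sublattice of $Q_H$.

Suppose first that it is not distributive. Choose a copy $A$ of $M_3$ or $N_5$ in $K_H$, a word $X\in x\setminus y$, and terms $Y,Z$ with closures $y,z$. Then $X\le Y+Z$ is valid, hence derivable by completeness over $O$. Proposition 6 and Lemma 5 again apply.

Now suppose $K_H$ is distributive, and let $e\le f$ be valid over $O\uplus\Sigma$. We factor words into maximal $O$-segments; a similar factorisation is used in [9].

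Take finite automata for $e$ and $f$. For each pair of states $p,q$ of either automaton, choose a term $g_{pq}$ for the words of $O^*$ leading from $p$ to $q$. Split accepting paths at their $\Sigma$-transitions. By Kozen's theorem, $e$ is derivably equal to the result of substituting $g_{pq}$ for new letters $\langle p,q\rangle$ in a regular expression whose words have the form

$$\langle p_0,q_0\rangle s_1\langle p_1,q_1\rangle\cdots s_n\langle p_n,q_n\rangle\qquad(s_i\in\Sigma).$$

The same holds for $f$.

Let $D$ be the finite sublattice of $K_H$ generated by $\operatorname{cl}\emptyset$ and all the $\operatorname{cl}[g_{pq}]$. Let $J$ be its set of join-irreducibles. For each $j\in J$, choose a term $\sigma(j)$ over $O$ with closure $j$. Completeness over $O$ derives

$$g_{pq}=\sum\{\sigma(j):j\in J,\ j\subseteq\operatorname{cl}[g_{pq}]\}.$$

Replace each $\langle p,q\rangle$ by the corresponding sum of letters $j$. This gives expressions $\tilde e,\tilde f$ with languages in $J(\Sigma J)^*$, for which $e=\sigma(\tilde e)$ and $f=\sigma(\tilde f)$ are derivable. Both languages are closed under replacing a letter of $J$ by a smaller one. By Kozen's theorem, it suffices to prove $[\tilde e]\subseteq[\tilde f]$.

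Take $\pi=j_0s_1j_1\cdots s_nj_n\in[\tilde e]$. Since $j_i$ is join-prime, there is a largest $m_i\in D$ with $j_i\not\subseteq m_i$. Let $F$ be the complement of

$$(O^*\setminus m_0)\,s_1\,(O^*\setminus m_1)\cdots s_n\,(O^*\setminus m_n).$$

Fix all but one maximal $O$-segment of a word. The contents of the remaining segment that put the word in $F$ form either $O^*$ or some $m_i$. So $F$ is closed.

Since $m_i$ is closed and does not contain $j_i$, it does not contain $[\sigma(j_i)]$. Hence $[\sigma(\pi)]\not\subseteq F$. Validity of $\sigma(\tilde e)\le\sigma(\tilde f)$ then gives $[\sigma(\tilde f)]\not\subseteq F$. So $[\tilde f]$ contains a word $j_0's_1j_1'\cdots s_nj_n'$ with $j_i'\not\subseteq m_i$ for all $i$. By the choice of $m_i$, this means $j_i\subseteq j_i'$ for all $i$. Therefore $\pi\in[\tilde f]$. ∎

We finish with two applications. The first contrasts with the decidability of $1=b+c$ proved in [7].

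**Corollary 10.** *KA over $\{b,c,s\}$ with the single hypothesis $1\le b+c$ is strongly incomplete.*

*Proof.* Take $O=\{b,c\}$. The languages $\emptyset$, $\{1\}$, $\{b\}$ and $\{c\}$ are closed. We have $\{1\}\subseteq\{b\}\vee\{c\}$, while $\{1\}$ is disjoint from both $\{b\}$ and $\{c\}$. So $Q_H$ is not distributive, and Theorem C(1) applies. ∎

**Corollary 11.** *Let $K$ be a finite Kleene algebra. Extend KA over $\Sigma$ by constants for the elements of $K$, with the operation tables of $K$ as hypotheses. This theory is complete and decidable if the order of $K$ is a distributive lattice. Otherwise it is strongly incomplete.*

*Proof.* Every term over $O=K$ is derivably equal to the constant naming its value, and $K$ is itself a finite model. So the theory is complete over $O$, and $\operatorname{cl}[g]$ consists of the words whose value is at most that of $g$. Thus $K_H$ is closed under intersection and is isomorphic to the lattice $K$. Apply Theorem C(2). In the distributive case, $\tilde e$ and $\tilde f$ are computable from the tables, and the proof above shows that $e\le f$ is derivable iff $[\tilde e]\subseteq[\tilde f]$. ∎
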